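\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sample complexity of distributed quantum inner product estimation under a shared randomness constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Comparing two quantum devices that can only exchange classical data is a basic benchmarking task. Two parties hold copies of unknown $d$-dimensional states $\rho$ and $\sigma$. They measure the copies one at a time, non-adaptively, and a referee estimates $\tr(\rho\sigma)$ from the outcomes. With shared randomness, constant accuracy takes $\Theta(\sqrt d)$ copies. Without it, the complexity was only known to lie between $\sqrt d$ and $d$. We prove that both endpoints are wrong by a polynomial factor: $d^{3/5-o(1)}$ copies are necessary and $O(d^{2/3}\log d)$ are sufficient. The lower bound adapts the prior to the information operator of the measurements, and uses moment matching to cancel the correlation that they would detect. The upper bound counts collisions in a fixed list of bases, after removing the outcomes that are too likely. Both bounds extend to a limited shared seed. They show that $\Theta(\log d)$ shared bits are necessary and sufficient for a sample size of $d^{1/2+o(1)}$. The exact exponent without shared randomness remains open.
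\end{abstract}

\noindent\textbf{Keywords:} distributed inner product estimation; cross-platform verification; private coins; single-copy measurements; moment matching.

\section{Introduction}

Quantum processors are built on several physical platforms, and a state prepared on one of them usually cannot be moved to another. To compare two such states, each must be measured in its own laboratory. Elben et al.~\cite{Elben} proposed to estimate the overlap $\tr(\rho\sigma)$ of two $d$-dimensional states by measuring both in the same random bases.

Anshu, Landau and Liu~\cite{ALL} determined the cost of this task. For additive error $\varepsilon$, it is
\begin{equation}\label{eq:ALL}
\Theta\big(\varepsilon^{-2}\vee\sqrt d\,\varepsilon^{-1}\big)
\end{equation}
copies of each state. Their lower bound allows arbitrary local operations and classical communication. Their upper bound needs only non-adaptive single-copy measurements and one message from each party. Protocols with limited quantum communication were then studied in~\cite{AS,GHYZ}.

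The single-copy protocol behind \eqref{eq:ALL} uses a random basis that is common to both parties and independent of the states. This resource is missing when two laboratories collect their data independently, or follow a published procedure that a dishonest device can study beforehand. The parties can still take independent classical shadows, which requires $O(\varepsilon^{-2}+d\varepsilon^{-1})$ copies~\cite{HKP,ALL}. To our knowledge, no better upper bound was known without shared randomness, and no lower bound beyond \eqref{eq:ALL}. It was thus open whether shared randomness is needed, and whether classical shadows can be beaten without it.

Shared randomness is known to matter in related problems. The simultaneous-message complexity of equality on $n$ bits is constant with public coins and of order $\sqrt n$ with private coins~\cite{NS,BK}. Polynomial gaps occur in distribution testing under information constraints~\cite{ACT}, where the value of each shared bit is also known~\cite{ACHST}. For quantum state certification, Liu and Acharya~\cite{LA} proved that fixed single-copy measurements need order $d^2$ copies, against $d^{3/2}$ for randomized ones. See~\cite{DSW,WC} for extensions to quantum messages and to joint measurements.

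We answer both questions above, and obtain the following results at constant accuracy.
\begin{itemize}
\item Every non-adaptive single-copy protocol without shared randomness needs $d^{3/5-o(1)}$ copies. The measurements may be arbitrary and privately randomized.
\item There is such a protocol with $O(d^{2/3}\log d)$ copies.
\item To reach $d^{1/2+o(1)}$ copies, $(\frac14-o(1))\log_2d$ shared bits are necessary and $\frac12\log_2d$ are sufficient.
\end{itemize}

Our proofs build on several earlier ideas. Choosing the prior from the spectrum of an averaged information operator is the method of~\cite{ACT}, of Lam-Weil, Laurent and Loubes~\cite{LLL} for non-interactive local privacy, and of~\cite{LA}. These works perturb a flat distribution or state in weakly observed directions. A constant overlap forces both states to have a large eigenvalue, so small perturbations of this kind do not suffice here. We add a random term whose construction relies on moment matching, as in~\cite{Valiant,WY}. The treatment of heavy outcomes in our estimator is close to that of~\cite{BFRSW} for closeness testing.

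Section~\ref{sec:setting} defines the model and summarizes the bounds. Section~\ref{sec:lower} states the lower bound, and Section~\ref{sec:upper} describes the protocol. Section~\ref{sec:discussion} lists what remains open. The proofs are in Appendix~\ref{sec:proofs}. We write $C,c$ for positive absolute constants, whose values can change between occurrences.

\section{Setting}\label{sec:setting}

\subsection{Protocols with limited shared randomness}

A state is a positive semidefinite $d\times d$ matrix of trace one. A measurement is a finite family $(E_x)$ of positive semidefinite matrices with sum $I$. On the state $\rho$, it returns $x$ with probability $\tr(E_x\rho)$.

Let $K\ge1$ be an integer. A protocol uses three independent seeds: a shared seed $z$, uniform on $\{1,\dots,K\}$, and arbitrary private seeds $\omega$ and $\omega'$. From $(z,\omega)$, Alice chooses $n$ measurements and applies each to one copy of $\rho$. Bob does the same with $(z,\omega')$ and $\sigma$. The referee receives all seeds and outcomes, and returns an estimate $\hat f$.

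The case $K=1$ has no shared randomness, and $K=2^b$ corresponds to $b$ shared bits. The states may depend on the whole description of the protocol, but not on the seeds.

\subsection{Sample complexity}

A protocol is $\varepsilon$-accurate if
\[
\Po\big(|\hat f-\tr(\rho\sigma)|\le\varepsilon\big)\ge2/3\qquad\text{for all states }\rho,\sigma .
\]
We denote by $n^*(d,\varepsilon,K)$ the smallest $n$ for which such a protocol exists.

\subsection{Overview of the results}

Theorem~\ref{th:lower} and Corollary~\ref{cor:upper} give, for each fixed $\varepsilon\le1/10$ and as $d\to\infty$,
\begin{equation}\label{eq:main}
d^{3/5-o(1)}\ \le\ n^*(d,\varepsilon,1)\ \le\ C\,\varepsilon^{-1}d^{2/3}\ln d .
\end{equation}
More generally, for $K\le d^{1/4}$ in the first bound and $K\le d^{1/2}$ in the second,
\begin{equation}\label{eq:mainK}
n^*(d,\varepsilon,K)\ge d^{-o(1)}\Big(\frac{d^3}{K^2}\Big)^{1/5},
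\qquad
n^*(d,\varepsilon,K)\le C\,\frac{\ln d}{\varepsilon}\Big(\frac{d^2}{K}\Big)^{1/3}.
\end{equation}

\paragraph{Comments.}
\begin{enumerate}
\item By \eqref{eq:ALL} and \eqref{eq:main}, removing shared randomness multiplies the sample size by at least $d^{1/10-o(1)}$. Yet independent classical shadows are suboptimal by a factor of order at least $d^{1/3}/\ln d$.
\item The lower bound in \eqref{eq:mainK} exceeds $\sqrt d$ polynomially when $K\le d^{\gamma}$ with $\gamma<1/4$. The upper bound is $O(\varepsilon^{-1}\sqrt d\ln d)$ when $K$ is of order $\sqrt d$. This proves the statement on the number of shared bits.
\end{enumerate}

\section{Lower bound}\label{sec:lower}

We reduce estimation to testing between two priors. For a given protocol, let $\Phi(\rho,\sigma)$ be the probability that $\hat f\ge1/8$.

\begin{lemma}\label{lem:priors}
Let $\pi_0,\pi_1$ be distributions on pairs of states such that $\pi_0(\tr(\rho\sigma)<1/40)\ge1-\delta$ and $\pi_1(\tr(\rho\sigma)>9/40)\ge1-\delta$. Every $1/10$-accurate protocol satisfies
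\[
\int\Phi\,d\pi_1-\int\Phi\,d\pi_0\ge\frac13-2\delta .
\]
\end{lemma}

\begin{proof}
We have $\Phi\le1/3$ on the first event and $\Phi\ge2/3$ on the second.
\end{proof}

\begin{theorem}\label{th:lower}
For every $\eta\in(0,1/10)$ there is $d_0(\eta)$ such that, for all $d\ge d_0(\eta)$, $1\le K\le d^{1/4}$ and $\varepsilon\le1/10$,
\[
n^*(d,\varepsilon,K)>d^{-\eta}\big(d^3/K^2\big)^{1/5}.
\]
\end{theorem}

\paragraph{Sketch of proof.}
Each state has half of its weight on a Gaussian vector. We raise the correlation $\theta$ of the two vectors from $0$ to $1$, so that the overlap goes from $0$ to $1/4$. When $n\ll d^{2/3}$, the only significant effect on $\Phi$ comes from pairs formed by one outcome of Alice and one of Bob. It is described by the identity operator $\Id$ on traceless matrices.

Let $H$ be the information operator of Alice's measurements, averaged over her seeds, and let $R=\lambda(H+\lambda)^{-1}$. We add many small random terms to both states. Alice receives projectors on her own typical outcome vectors, and Bob receives their images under $R$. These terms hardly change the overlap. We correlate their amplitudes so that their effect on $\Phi$ replaces $\Id$ by $R$. As $RHR\preceq\lambda\Id$, the remaining effect is of order at most $n\sqrt{K\lambda/d}$. Positivity of the states allows $\lambda\approx\sqrt{n/d}$, which gives the result.

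\begin{remark}
The restriction on shared randomness enters the proof only in \eqref{eq:coins}. All other steps allow arbitrarily correlated choices of measurements.
\end{remark}

\section{Definition of an estimator and measurement scheme}\label{sec:upper}

\subsection{Measurement scheme}

We use a public list of $M$ unitary matrices $U_1,\dots,U_M$. Measuring $\rho$ in basis $i$ returns $x\in\{1,\dots,d\}$ with probability $p_i(x)/d$, where $p_i(x)=d\,(U_i\rho U_i^*)_{xx}$. We define $q_i$ from $\sigma$ in the same way. We write $\avg$ for the average over $x$, so that $\avg p_i=1$. Let $L=16\ln d$.

\begin{lemma}\label{lem:bases}
Let $d\ge4$ and $M\le d$, and draw $U_1,\dots,U_M$ independently from the Haar measure. With probability at least $1-e^{-d}$, the following holds for all states $\rho,\sigma$. There are functions $0\le\bar p_i\le p_i\wedge L$ and $0\le\bar q_i\le q_i\wedge L$ such that
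\begin{align}
\frac1M\sum_{i}\big[\avg(p_i-\bar p_i)+\avg(q_i-\bar q_i)\big]&\le\frac{C\ln d}{M},\label{eq:heavy}\\
\frac1M\sum_{i}\big|\avg(\bar p_i\bar q_i)-1-\tr(\rho\sigma)\big|&\le\frac{C\ln^2d}{\sqrt M}.\label{eq:light}
\end{align}
\end{lemma}

Fix such a list once and for all. Let $M=Km$, and split the list into $K$ groups of $m$ bases. Let $n_1=mn_2$, where $n_2\ge1$ is an integer. The shared seed selects a group.
\begin{itemize}
\item Alice privately picks one basis $i$ uniformly from the group. She measures $2n_1$ copies in it, with outcomes $X_1,\dots,X_{n_1}$ and $X'_1,\dots,X'_{n_1}$.
\item Bob measures $n_2$ copies in every basis of the group. We call $Y_1,\dots,Y_{n_2}$ his outcomes in basis $i$.
\end{itemize}

\subsection{Definition of the estimator}

Let $S=\{X'_1,\dots,X'_{n_1}\}$. The referee returns
\begin{equation}\label{eq:estimator}
\hat f=\frac{d}{n_1n_2}\sum_{a=1}^{n_1}\sum_{b=1}^{n_2}\un\{X_a=Y_b,\ X_a\notin S\}-1 .
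\end{equation}

\paragraph{Comments.}
\begin{enumerate}
\item Without the set $S$, this is essentially the collision estimator of~\cite{Elben,ALL}. That estimator fails on a short public list. For example, let $\rho=\sigma$ be the uniform mixture of one vector from each basis. Its mean is then at least $d/M^2-1$.
\item The set $S$ removes most outcomes with $p_i(x)\gg d/n_1$, and it is enough that one party does so. Alice can afford it because her private seed lets her spend all her copies on one basis.
\end{enumerate}

\subsection{Upper bound for the risk and the sample complexity}

\begin{theorem}\label{th:upper}
For a list as in Lemma~\ref{lem:bases} and all states $\rho,\sigma$,
\[
\E|\hat f-\tr(\rho\sigma)|\le C\left[\frac{\ln^2d}{\sqrt M}+\frac{d\ln d}{n_1M}+\frac{n_1\ln^2d}{d}+\frac{\sqrt{md\ln d}}{n_1}+\frac{\ln d}{\sqrt{n_2}}\right].
\]
\end{theorem}

Balancing the second and fourth terms gives the following.

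\begin{corollary}\label{cor:upper}
There are absolute constants $C,C'$ such that, if $d\ge4$, $K\le\sqrt d$ and $C'd^{-1/6}\ln^2d\le\varepsilon\le1$, then
\[
n^*(d,\varepsilon,K)\le C\,\varepsilon^{-1}(d^2/K)^{1/3}\ln d .
\]
\end{corollary}

\section{Discussion}\label{sec:discussion}

With non-adaptive single-copy measurements, the optimal sample size \eqref{eq:ALL} cannot be reached without shared randomness. A sample size polynomially smaller than the dimension is nevertheless possible.

We have not determined the exact exponent. It lies in $[3/5,2/3]$, and we do not know whether either endpoint is correct. Our lower bound does not cover parties who adapt their measurements to their own earlier outcomes, or who measure several copies jointly. It also does not give the dependence on $\varepsilon$. Finally, the list of bases is obtained by a single random draw, and it would be useful to replace it by efficient circuits.

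\appendix
\section{Proof of the results}\label{sec:proofs}

\subsection{Lower bound: proof of Theorem~\ref{th:lower}}

Fix $\eta$, and set $n_0=(d^3/K^2)^{1/5}\in[d^{1/2},d^{3/5}]$. Consider a protocol with $n\le n_0d^{-\eta}$. We take $d$ large, and the constants in $O(\cdot)$ and $o(\cdot)$ depend only on $\eta$.

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $\ip uv=u^*v$ for vectors. For a matrix $X$ and a vector $u$, let
\[
X^\circ=X-\tr(X)I/d,\qquad[u]=(uu^*)^\circ .
\]
Let $\mathcal H$ be the space of traceless Hermitian matrices, with $\ip XY=\tr(XY)$ and an orthonormal basis $(B_\alpha)$. We identify a self-adjoint operator $A$ on $\mathcal H$ with the tensor $\sum_\alpha B_\alpha\otimes AB_\alpha$.

\subsubsection{Preliminary results}

Splitting the measurement operators into rank-one terms can only help the referee. We may therefore assume that outcomes are unit vectors. Given the seeds, let $\nu_a$ be the law of Alice's $a$-th outcome on the state $I/d$. Then
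\begin{equation}\label{eq:iso}
\int uu^*\,\nu_a(du)=I/d,
\end{equation}
and the law of this outcome on the state $\rho$ is $d\,(u^*\rho u)\,\nu_a(du)$. Define $\nu'_b$ similarly for Bob. Put
\[
\bar\nu=\frac1n\sum_a\nu_a,\qquad\bar\nu'=\frac1n\sum_b\nu'_b,\qquad\nu=\E\bar\nu,\qquad\nu'=\E\bar\nu',
\]
where $\E$ averages over the seeds. For some function $\Delta\in[0,1]$ of the seeds and outcomes,
\begin{equation}\label{eq:Phi}
\Phi(\rho,\sigma)=\E\int\Delta\,\prod_{a=1}^nd\,(u_a^*\rho u_a)\,\nu_a(du_a)\prod_{b=1}^nd\,(v_b^*\sigma v_b)\,\nu'_b(dv_b).
\end{equation}
This formula extends $\Phi$ to a polynomial on pairs of complex matrices. By \eqref{eq:iso} and the singular value decomposition,
\begin{equation}\label{eq:tracenorm}
d\int|u^*Xu|\,\nu_a(du)\le\|X\|_1\qquad\text{for every matrix }X .
\end{equation}

Let $Z=X_1\otimes\dots\otimes X_j\otimes Y_1\otimes\dots\otimes Y_k$. We denote by $D_{j,k}[Z]$ the mixed derivative of $\Phi$ at $(\rho,\sigma)$ in the directions $X_1^\circ,\dots,X_j^\circ$ for the first argument and $Y_1^\circ,\dots,Y_k^\circ$ for the second. The symbol of $Z$ is the function
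\[
Z(u_1,\dots,u_j,v_1,\dots,v_k)=\prod_iu_i^*X_iu_i\prod_iv_i^*Y_iv_i .
\]
Both notions extend linearly to all tensors.

\begin{lemma}\label{lem:CR}
If $\rho,\sigma\succeq I/(4d)$ are states, then for every tensor $Z$,
\[
|D_{j,k}[Z]|^2\le j!\,k!\,(4nd^2)^{j+k}\;\E\int|Z|^2\,d\bar\nu^{\otimes j}\,d\bar\nu'^{\otimes k}.
\]
\end{lemma}

\begin{proof}
Let $Z^\circ$ be obtained by applying $X\mapsto X^\circ$ to each factor. Differentiating \eqref{eq:Phi} shows that $D_{j,k}[Z]$ is the expectation, under $(\rho,\sigma)$, of $\Delta\sum_{\mathbf a,\mathbf b}W_{\mathbf a,\mathbf b}$. Here $\mathbf a$ and $\mathbf b$ are tuples of $j$ and $k$ distinct indices, and
\[
W_{\mathbf a,\mathbf b}=\frac{Z^\circ(u_{\mathbf a},v_{\mathbf b})}{\prod_{a\in\mathbf a}u_a^*\rho u_a\prod_{b\in\mathbf b}v_b^*\sigma v_b}.
\]
Condition on the seeds. The outcomes are independent, and by \eqref{eq:iso} each $W_{\mathbf a,\mathbf b}$ is centered in every one of its arguments. Terms with different index sets are therefore orthogonal. Each pair of index sets occurs $j!\,k!$ times, so the second moment of the sum is at most $j!\,k!\sum\E|W_{\mathbf a,\mathbf b}|^2$. Moreover,
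\[
\E|W_{\mathbf a,\mathbf b}|^2\le(4d^2)^{j+k}\int|Z^\circ|^2\prod_{a\in\mathbf a}d\nu_a\prod_{b\in\mathbf b}d\nu'_b .
\]
By \eqref{eq:iso}, passing from $Z$ to $Z^\circ$ centers the symbol in each variable, which cannot increase this integral. We conclude by summing over all tuples, averaging over the seeds and applying the Cauchy--Schwarz inequality.
\end{proof}

For $\theta\in[0,1]$, let $(g,h)$ be a circularly symmetric Gaussian pair in $\C^d\times\C^d$ with
\[
\E gg^*=\E hh^*=I/d,\qquad\E gh^*=\theta I/d .
\]
Let $\cB=\{\|g\|^2\le9/8,\ \|h\|^2\le9/8\}$, so that $\Po(\cB^c)\le2e^{-cd}$.

We can always neglect $\cB^c$, for the following reason. We only evaluate $\Phi$ and its derivatives of order at most four at matrices of trace norm at most $2+\|g\|^2+\|h\|^2$. By \eqref{eq:Phi} and \eqref{eq:tracenorm}, the expressions that occur are bounded by $d^C(2+\|g\|^2+\|h\|^2)^{2n+C}$. Since $\E e^{t\|g\|^2}\le e^{2t}$ for $0\le t\le d/2$, this bound has second moment at most $d^Ce^{Cn}$. As $n\le d^{3/5}$, the Cauchy--Schwarz inequality shows that $\cB^c$ contributes $O(e^{-cd})$.

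\begin{lemma}\label{lem:gauss}
Let $\rho_0,\sigma_0\succeq13I/(16d)$ be fixed states. Let $\rho=\rho_0+\frac12[g]$ and $\sigma=\sigma_0+\frac12[h]$. On $\cB$, these are states and $\rho,\sigma\succeq I/(4d)$. Moreover,
\[
\frac{d}{d\theta}\E\,\Phi(\rho,\sigma)=\frac{\theta}{2d^2}\,\E\big[\un_{\cB}\,D_{1,1}[\Id]\big]+O(d^{-1/10}).
\]
\end{lemma}

\begin{proof}
The first claim follows from $[g]\succeq-\|g\|^2I/d$. The function $F(g,h)=\Phi(\rho,\sigma)$ is a real-valued polynomial in $g,\bar g,h,\bar h$. Let $(e_j)$ be the canonical basis. Gaussian interpolation gives
\[
\frac{d}{d\theta}\E F=\frac2d\operatorname{Re}\sum_j\E\,\partial_{g_j}\partial_{\bar h_j}F=\frac1{2d}\operatorname{Re}\sum_{k,l}\E[\bar g_kh_lG_{kl}],
\qquad G_{kl}=D_{1,1}\Big[\sum_je_je_k^*\otimes e_le_j^*\Big].
\]
Two Gaussian integrations by parts yield
\[
\E[\bar g_kh_lG_{kl}]=\frac{\theta}{d}\,\un\{k=l\}\,\E G_{kl}+\frac1{d^2}\,\E\big[(\partial_{g_k}+\theta\partial_{h_k})(\partial_{\bar h_l}+\theta\partial_{\bar g_l})G_{kl}\big].
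\]
The tensor $\sum_{j,k}e_je_k^*\otimes e_ke_j^*$ becomes $\Id$ when the traces are removed from both factors. So the first term produces the main term of the lemma.

Expand the second term by the chain rule, and sum over $k,l$. Its contribution is $d^{-3}$ times a combination, with bounded coefficients, of two derivatives of order three and four derivatives of order four. Their symbols are respectively
\[
Z_3=\ip wu\ip uv\ip vw,\qquad
Z_4=\ip fw\ip wu\ip uv\ip v{w'}\ip{w'}{f'},\qquad f,f'\in\{g,h\}.
\]
Each new variable $w$ or $w'$ belongs to Alice if it comes from differentiating in $g$, and to Bob otherwise.

Integrate the variables one by one against $\bar\nu$ or $\bar\nu'$, using \eqref{eq:iso}. Since $|\ip vw|\le1$, we get $\int|Z_3|^2\le d^{-2}$. Since $\E|\ip fw\ip{w'}{f'}|^2\le2d^{-2}$, we get $\E_{g,h}\int|Z_4|^2\le2d^{-5}$. By Lemma~\ref{lem:CR}, applied on $\cB$, the contribution is at most
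\[
Cd^{-3}\big[(nd^2)^{3/2}d^{-1}+(nd^2)^2d^{-5/2}\big]=C\big[n^{3/2}d^{-1}+n^2d^{-3/2}\big]=O(d^{-1/10}).\qedhere
\]
\end{proof}

We now fix the parameters
\begin{equation}\label{eq:param}
\tau=\frac1{n_0},\qquad\beta=\sqrt{\frac\tau d},\qquad\kappa=4\tau\ln^2d,\qquad\lambda=d^{\eta}\sqrt{\frac{n_0}d},\qquad r=\frac1{4d\lambda\tau\beta}=\frac{n_0d^{-\eta}}4 .
\end{equation}
Let $J=\lceil3/\eta\rceil$. Solving a Vandermonde system gives a signed measure $\mu$ on $\{0,1/J,\dots,1\}$ with
\begin{equation}\label{eq:moments}
\int s^j\,\mu(ds)=\un\{j=1\},\qquad0\le j\le J .
\end{equation}
Let $\mu'(dt)=\frac12(\mu(dt)-\mu(-dt))$. It also satisfies \eqref{eq:moments}, and $|\mu'|$ is symmetric. Both measures depend only on $\eta$.

\begin{lemma}\label{lem:diff}
Let $\rho,\sigma\succeq I/(4d)$ be states, $u$ a unit vector, and $Q\in\mathcal H$ with $\|Q\|_2\le1$. Define
\[
\varphi(s,t)=\Phi\big(\rho+s\tau[u],\ \sigma+t\beta Q+t^2\kappa(Q^2)^\circ\big).
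\]
Then $|\varphi|\le2$ on $[-1,1]^2$, and
\[
\iint\varphi\,d\mu\,d\mu'=\tau\beta\,D_{1,1}\big[[u]\otimes Q\big]+O(1/d).
\]
\end{lemma}

\begin{proof}
Let $\varrho=d^{\eta/3}$, and let $s,t$ be complex numbers of modulus at most $\varrho$. We bound the total variation of each factor in \eqref{eq:Phi}. For Alice's factors, it is at most $1+2\varrho\tau$ by \eqref{eq:tracenorm}.

For Bob, the ratio $v^*Qv/v^*\sigma v$ is centered under the law of his outcome on $\sigma$. Its variance is at most $4d^2\int v^*Q^2v\,\nu'_b(dv)\le4d$. By the Cauchy--Schwarz inequality,
\[
d\int|v^*(\sigma+t\beta Q)v|\,\nu'_b(dv)\le(1+4d\beta^2\varrho^2)^{1/2}\le1+2\tau\varrho^2 .
\]
The term $t^2\kappa(Q^2)^\circ$ adds at most $2\kappa\varrho^2$, by \eqref{eq:tracenorm}. Since $n\tau\le d^{-\eta}$, we obtain
\[
|\varphi(s,t)|\le\exp\big(Cd^{-\eta/3}\ln^2d\big)\le2 .
\]
Write $\varphi(s,t)=\sum c_{jk}s^jt^k$. Cauchy's estimates give $|c_{jk}|\le2\varrho^{-j-k}$. By \eqref{eq:moments}, the terms with $j,k\le J$ integrate to $c_{11}=\tau\beta D_{1,1}[[u]\otimes Q]$. The other terms contribute $O(\varrho^{-J})=O(1/d)$.
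\end{proof}

\subsubsection{Definition of prior distributions}

Define two operators on $\mathcal H$ by
\[
HX=d\int\ip{[u]}{X}\,[u]\,\nu(du),\qquad R=\lambda(H+\lambda\Id)^{-1}.
\]
The operator $H$ is positive semidefinite. Hence $\|R\|\le1$, and
\begin{equation}\label{eq:R}
RHR\preceq\lambda\Id,\qquad\int[u]\otimes R[u]\,\nu(du)=\frac1dRH=\frac\lambda d(\Id-R).
\end{equation}

On triples $(u,s,t)$, consider the signed measure $\zeta=r\,\nu\otimes\mu\otimes\mu'$, and put
\[
\Lambda_\theta=2|\zeta|-\theta^2\zeta\ \ge|\zeta| .
\]
Since $\mu$ has total mass zero, the marginal of $\Lambda_\theta$ in $(u,t)$ is a multiple of $\nu\otimes|\mu'|$ that does not depend on $\theta$. Its total mass is $O(n_0d^{-\eta})$.

Let $\xi=\{(u_i,s_i,t_i)\}_{i\le N}$ be a Poisson process with intensity $\Lambda_\theta$, independent of $(g,h)$. With $Q_i=R[u_i]$, so that $\|Q_i\|_2\le1$, we set
\begin{align*}
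\rho&=\frac Id+\frac12[g]+X,&X&=\tau\sum_is_i[u_i],\\
\sigma&=\frac Id+\frac12[h]+Y,&Y&=\sum_i\big(t_i\beta Q_i+t_i^2\kappa(Q_i^2)^\circ\big).
\end{align*}
Both matrices are Hermitian with trace one.

\subsubsection{Sufficient condition for $\rho$ and $\sigma$ to be states}

Let $\cG$ be the set of configurations $\xi$ such that
\[
N\le n_0d^{-\eta/2}\qquad\text{and}\qquad\sum_i\big(t_i\beta Q_i+t_i^2\kappa Q_i^2\big)\succeq-\frac I{8d}.
\]
On $\cG$, both $\tau N$ and $\kappa N$ are $o(1)$. We also have $X\succeq-\tau NI/d$ and $Y\succeq-(1/8+\kappa N)I/d$. Thus $I/d+X$ and $I/d+Y$ are states bounded below by $13I/(16d)$. On $\cG\cap\cB$, the matrices $\rho$ and $\sigma$ are states bounded below by $I/(4d)$.

\begin{lemma}\label{lem:good}
Uniformly in $\theta$, we have $\Po(\xi\notin\cG)=O(d^{-10})$.
\end{lemma}

\begin{proof}
The first condition follows from the Poisson tail bound. For the second, condition on $N$ and on the pairs $(u_i,|t_i|)$. The signs $\epsilon_i$ of the $t_i$ are then independent and uniform.

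For fixed Hermitian matrices $A_i$, we have
\[
\E\tr\exp\Big(\sum_i\epsilon_iA_i-\frac12\sum_iA_i^2\Big)\le d .
\]
This follows by applying, to each sign in turn, the inequality $\E\tr e^{B+W}\le\tr\exp(B+\log\E e^W)$ for fixed Hermitian $B$ and random Hermitian $W$~\cite{Tropp}, together with $\log\cosh A\preceq A^2/2$. By Markov's inequality, $\sum\epsilon_iA_i-\frac12\sum A_i^2\preceq(\ln^2d)I$ with probability at least $1-de^{-\ln^2d}$. Take $A_i=-8d(\ln^2d)\beta|t_i|Q_i$ and divide by $8d\ln^2d$. Since $\kappa=4d\beta^2\ln^2d$, this is the second condition.
\end{proof}

\subsubsection{Information bound}

Let $\Psi(\theta)=\E[\un_{\cG}(\xi)\,\Phi(\rho,\sigma)]$.

\begin{lemma}\label{lem:info}
We have $\sup_{\theta\in[0,1]}|\Psi'(\theta)|=o(1)$.
\end{lemma}

\begin{proof}
The derivative is the sum of two terms, one from the law of $(g,h)$ and one from the law of $\xi$. By Lemma~\ref{lem:gauss}, applied conditionally on $\xi$, the first term is
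\begin{equation}\label{eq:first}
\frac{\theta}{2d^2}\,\E\big[\un_{\cG}\un_{\cB}\,D_{1,1}[\Id]\big]+o(1).
\end{equation}

For the second, let $f(\xi)=\E[\Phi(\rho,\sigma)\mid\xi]$. The total mass of $\Lambda_\theta$ is constant and $\partial_\theta\Lambda_\theta=-2\theta\zeta$. Differentiating the series that defines the Poisson law shows that this term equals
\[
-2\theta\int\E\big[\un_{\cG}(\xi\cup\{y\})\,f(\xi\cup\{y\})\big]\,\zeta(dy).
\]
We may replace $\un_\cG(\xi\cup\{y\})$ by $\un_\cG(\xi)$, at a cost $o(1)$. Indeed, $f(\xi\cup\{y\})$ is bounded when $\xi\cup\{y\}\in\cG$, because $\Phi\in[0,1]$ on states. It is also bounded when $\xi\in\cG$, by Lemma~\ref{lem:diff}. Moreover, $|\zeta|\le\Lambda_\theta$, and the Mecke formula~\cite{LP} and Lemma~\ref{lem:good} give
\[
\int\big[\Po(\xi\notin\cG)+\Po(\xi\cup\{y\}\notin\cG)\big]\Lambda_\theta(dy)=\E N\;\Po(\xi\notin\cG)+\E\big[N\un\{\xi\notin\cG\}\big]=o(1).
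\]
On $\cG\cap\cB$, apply Lemma~\ref{lem:diff} with $Q=R[u]$, and integrate over $u$ using \eqref{eq:R}. The second term becomes
\begin{equation}\label{eq:second}
-2\theta r\tau\beta\,\frac\lambda d\,\E\big[\un_{\cG}\un_{\cB}\,D_{1,1}[\Id-R]\big]+O(r/d)+o(1).
\end{equation}
By \eqref{eq:param}, $2r\tau\beta\lambda/d=1/(2d^2)$ and $r/d=o(1)$. Adding \eqref{eq:first} and \eqref{eq:second}, we obtain
\[
\Psi'(\theta)=\frac{\theta}{2d^2}\,\E\big[\un_{\cG}\un_{\cB}\,D_{1,1}[R]\big]+o(1).
\]

It remains to bound $D_{1,1}[R]$. Given $z$, the measures $\bar\nu$ and $\bar\nu'$ are independent. Also $\E[\bar\nu\mid z]\le K\nu$, since $z$ is uniform on $K$ values. Therefore
\begin{equation}\label{eq:coins}
\E[\bar\nu\otimes\bar\nu']\le K\,\nu\otimes\nu' .
\end{equation}
The symbol of $R$ is $\ip{[u]}{R[v]}$. For every unit vector $v$, \eqref{eq:R} gives
\[
\int\ip{[u]}{R[v]}^2\,\nu(du)=\frac1d\ip{[v]}{RHR[v]}\le\frac\lambda d .
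\]
By Lemma~\ref{lem:CR}, on $\cG\cap\cB$,
\[
d^{-4}|D_{1,1}[R]|^2\le\frac{16Kn^2\lambda}d\le16\,d^{-\eta}Kn_0^{5/2}d^{-3/2}=16\,d^{-\eta}.\qedhere
\]
\end{proof}

\subsubsection{Conclusion}

On $\cG$, we have $\|X\|_2\le\tau N=o(1)$, and the terms of $Y$ that contain $\kappa$ have total Hilbert--Schmidt norm at most $\kappa N=o(1)$. Since the signs of the $t_i$ are independent and uniform,
\[
\E\Big\|\sum_it_i\beta Q_i\Big\|_2^2\le\beta^2\,\E N=o(1).
\]
So $\|X\|_2$ and $\|Y\|_2$ tend to zero in probability. As $\|g\|$ and $\|h\|$ tend to $1$ and $\ip gh$ tends to $\theta$, the overlap $\tr(\rho\sigma)$ tends to $\theta^2/4$ in probability.

Let $\pi_\theta$ be the law of $(\rho,\sigma)$ conditionally on $\cG\cap\cB$. It is a distribution on pairs of states, and $\int\Phi\,d\pi_\theta=\Psi(\theta)+o(1)$. The priors $\pi_0,\pi_1$ satisfy the hypothesis of Lemma~\ref{lem:priors} with $\delta=o(1)$. By Lemma~\ref{lem:info}, $\int\Phi\,d\pi_1-\int\Phi\,d\pi_0=o(1)$. Hence the protocol is not $1/10$-accurate when $d$ is large. \qed

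\subsection{Proof of the upper bound}

\subsubsection{Proof of Lemma~\ref{lem:bases}}

We use the following concentration inequality~\cite{MM}. If a function $F$ of independent Haar unitaries $U_1,\dots,U_M$ is $\ell$-Lipschitz for the distance $(\sum_i\|U_i-U_i'\|_2^2)^{1/2}$, then
\begin{equation}\label{eq:conc}
\Po(|F-\E F|\ge t)\le2\exp(-c\,d\,t^2/\ell^2).
\end{equation}
For a unit vector $\psi$, let $p_i^\psi(x)=d|(U_i\psi)_x|^2$ and $\bar p_i^\psi=p_i^\psi\wedge L$. For $t\le d$, we have $\Po(p_i^\psi(x)>t)=(1-t/d)^{d-1}\le e^{-t/2}$. Hence, for all $t\ge0$,
\begin{equation}\label{eq:tail}
\E\big[p_i^\psi(x)\,\un\{p_i^\psi(x)>t\}\big]\le(t+2)e^{-t/2}.
\end{equation}
Fix a $d^{-3}$-net of the unit sphere with at most $e^{Cd\ln d}$ points.

\paragraph{Large values.}
Let
\[
F_\psi=\Big(\sum_{i,x}\big(|(U_i\psi)_x|-\sqrt{L/(4d)}\big)_+^2\Big)^{1/2}.
\]
This function is $1$-Lipschitz in the unitaries and $\sqrt M$-Lipschitz in $\psi$. By \eqref{eq:tail} with $t=L/4$, we have $\E F_\psi^2\le M(4\ln d+2)d^{-2}\le C$. By \eqref{eq:conc} and a union bound over the net, $\sup_\psi F_\psi^2\le C\ln d$ with probability at least $1-e^{-2d}$.

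If $d|a|^2>L$, then $|a|-\sqrt{L/(4d)}\ge|a|/2$. It follows that
\begin{equation}\label{eq:heavypure}
\sum_i\avg(p_i^\psi-\bar p_i^\psi)\le4F_\psi^2\le C\ln d\qquad\text{for all }\psi .
\end{equation}

\paragraph{Truncated values.}
For unit vectors $\psi,\phi$, let $G_i=\avg(\bar p_i^\psi\bar p_i^\phi)$. The map $a\mapsto(d|a|^2)\wedge L$ is bounded by $L$ and is $2\sqrt{dL}$-Lipschitz. By the Cauchy--Schwarz inequality, $G_i$ is $4L^{3/2}$-Lipschitz in $U_i$, and $2L^{3/2}$-Lipschitz in each of $\psi$ and $\phi$.

The second moments of the Haar measure give
\[
\E\big[p_i^\psi(x)\,p_i^\phi(x)\big]=\frac d{d+1}\big(1+|\ip\psi\phi|^2\big).
\]
Since both factors are at most $d$, \eqref{eq:tail} shows that truncation changes this expectation by at most $2d(L+2)e^{-L/2}\le C/d$. With \eqref{eq:conc}, we get $\E|G_i-1-|\ip\psi\phi|^2|\le CL^{3/2}/\sqrt d$.

The function $\frac1M\sum_i|G_i-1-|\ip\psi\phi|^2|$ is $4L^{3/2}M^{-1/2}$-Lipschitz in the unitaries. Apply \eqref{eq:conc} and a union bound over pairs of points of the net, and recall that $M\le d$. With probability at least $1-e^{-2d}$,
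\begin{equation}\label{eq:lightpure}
\frac1M\sum_i\big|\avg(\bar p_i^\psi\bar p_i^\phi)-1-|\ip\psi\phi|^2\big|\le CL^{3/2}\sqrt{\frac{\ln d}M}\qquad\text{for all }\psi,\phi .
\end{equation}

\paragraph{Mixed states.}
Write $\rho=\sum_j\alpha_j\psi_j\psi_j^*$ and $\sigma=\sum_k\alpha'_k\phi_k\phi_k^*$ as convex combinations. Set $\bar p_i=\sum_j\alpha_j\bar p_i^{\psi_j}$ and $\bar q_i=\sum_k\alpha'_k\bar p_i^{\phi_k}$. Then \eqref{eq:heavy} follows from \eqref{eq:heavypure} by linearity, and \eqref{eq:light} follows from \eqref{eq:lightpure} by convexity. \qed

\subsubsection{Proof of Theorem~\ref{th:upper}}

Alice's index $i$ is uniform on $\{1,\dots,M\}$. We condition on it and drop it from the notation. For the analysis only, mark each $X_a$ as light with probability $\bar p(X_a)/p(X_a)$, and each $Y_b$ as light with probability $\bar q(Y_b)/q(Y_b)$, independently. Let
\[
Z_0=\frac d{n_1n_2}\sum_{a,b}\un\{X_a=Y_b,\text{ both light}\},
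\qquad\text{so that}\qquad\E Z_0=\avg(\bar p\bar q).
\]
This is a two-sample U-statistic. Its kernel has second moment $d\avg(\bar p\bar q)\le dL$. Its conditional expectation given either argument is at most $L$. Therefore
\begin{equation}\label{eq:var}
\operatorname{Var}Z_0\le\frac{dL}{n_1n_2}+\frac{L^2}{n_1}+\frac{L^2}{n_2}.
\end{equation}

Let $\chi(x)=\Po(x\notin S)=(1-p(x)/d)^{n_1}$. Then $p\chi\le d/n_1$ and $1-\chi\le n_1p/d$. A collision $X_a=Y_b$ is counted in exactly one of $\hat f+1$ and $Z_0$ only in the following cases:
\begin{itemize}
\item $Y_b$ is not light and $X_a\notin S$;
\item $Y_b$ is light and $X_a$ is not;
\item both are light and $X_a\in S$.
\end{itemize}
Since $\avg p=1$, it follows that
\begin{align}
\E|\hat f+1-Z_0|&\le\avg\big[p\chi(q-\bar q)+(p-\bar p)\bar q+\bar p\bar q(1-\chi)\big]\nonumber\\
&\le\frac d{n_1}\avg(q-\bar q)+L\avg(p-\bar p)+\frac{L^2n_1}d .\label{eq:bias}
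\end{align}

Combine \eqref{eq:var} and \eqref{eq:bias}, and average over $i$ using \eqref{eq:heavy} and \eqref{eq:light}. As $n_1=mn_2\ge n_2$,
\[
\E|\hat f-\tr(\rho\sigma)|\le C\left[\frac{\ln^2d}{\sqrt M}+\Big(\frac d{n_1}+L\Big)\frac{\ln d}M+\frac{L^2n_1}d+\frac{\sqrt{mdL}}{n_1}+\frac L{\sqrt{n_2}}\right].
\]
The term $L\ln d/M$ is dominated by the first one, and the theorem follows. \qed

\subsubsection{Proof of Corollary~\ref{cor:upper}}

Take $m=\lceil(d/K^2)^{1/3}\rceil$. Then $(dK)^{1/3}\le M\le2(dK)^{1/3}\le d$. For a large constant $C_1$, let $n_1$ be the smallest multiple of $m$ that is at least $C_1\varepsilon^{-1}(d^2/K)^{1/3}\ln d$. It is at most twice this quantity. Up to absolute constants, the five terms in Theorem~\ref{th:upper} are bounded by
\[
d^{-1/6}\ln^2d,\qquad\frac\varepsilon{C_1},\qquad\frac{C_1d^{-1/3}\ln^3d}{\varepsilon},\qquad\frac\varepsilon{C_1},\qquad d^{-1/6}\ln d .
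\]
Choosing $C_1$ and then $C'$ large enough gives $\E|\hat f-\tr(\rho\sigma)|\le\varepsilon/3$. By Markov's inequality, the protocol is $\varepsilon$-accurate. It uses at most $2n_1$ copies of each state. \qed

\end{document}
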